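\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tens}{\mathsf T}
\newcommand{\HAC}{\mathbb{HA}}
\newcommand{\diff}{\mathrm d}
\newcommand{\Diff}{\mathrm D}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\HA}{HA}
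\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\word}{\langle}{\rangle}

\begin{document}
\title[Excision in non-Archimedean analytic cyclic homology]{A short proof of excision in non-Archimedean analytic cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a direct proof of the Excision Theorem of Corti\~nas, Meyer
  and Mukherjee for analytic cyclic homology over a complete discrete
  valuation ring.  It covers all semi-split extensions of projective
  systems of complete, torsion-free bornological algebras.  We deform
  the action of the tensor algebra on a left ideal and obtain an
  explicit contraction of the complex that obstructs excision.  The
  proof rests on one estimate for this deformation.  It does not use
  analytic nilpotence, quasi-freeness or homotopy invariance.
\end{abstract}

\maketitle

\section{Introduction}

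Excision in periodic cyclic homology is due to Cuntz and
Quillen~\cite{CQ:Excision}.  Puschnigg~\cite{Puschnigg} and
Meyer~\cite{Meyer:Excision} proved it for entire cyclic cohomology.
Meyer's method, which is developed further in~\cite{Meyer:HLHA}, is
based on a left ideal in the tensor algebra, and it also simplifies
the periodic case.  Another approach to the periodic case, which does
not address growth conditions, is the theorem of Land and Tamme on
truncating invariants~\cite{Land-Tamme}.

Now fix a complete discrete valuation ring~\(V\) with fraction
field~\(F\) of characteristic zero.  Corti\~nas, Meyer and
Mukherjee~\cite{CMM} attach a projective system of
\(\Z/2\)-graded complexes \(\HAC(A)\) to each complete, torsion-free
bornological \(V\)-algebra~\(A\), and more generally to each
projective system of such algebras.  Their central result, the
Excision Theorem \cite[Theorem~5.1]{CMM}, associates to a semi-split
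extension \(K\into E\onto Q\) a natural exact triangle
\[
  \HAC(K)\to\HAC(E)\to\HAC(Q)\to\HAC(K)[-1].
\]
This article proves that theorem in the same generality, starting
from the definition of~\(\HAC\).

The only earlier proof that we know is the one in~\cite{CMM}, which
adapts Meyer's method.  It first develops analytically nilpotent
extensions, analytically quasi-free pro-algebras and homotopy
invariance.  It then establishes seven tensor product decompositions
involving the completion~\(\mathcal L\) of the left ideal
\(L\subseteq\tens E\) generated by~\(K\).  Bimodule resolutions
identify the \(X\)-complex of~\(\mathcal L\) with the relative
\(X\)-complex up to homotopy.  Finally, \(\mathcal L\) is shown to be
analytically quasi-free by growth estimates in a second tensor algebra
built on~\(\mathcal L\).  The last two steps import substantial
computations from~\cite{Meyer:HLHA}.

We work instead with the complex
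\[
  C\defeq\ker\bigl(X(\tens E)\to X(\tens Q)\bigr)\bigm/X(\tens K)
\]
and contract it directly.  The right \(L\)-module~\(L\) is free, so
left multiplication by \(e\in E\) is a matrix over the unitalisation
of~\(L\).  In each matrix entry, we rescale by a parameter~\(t\) the
component in the kernel of \(L\to K\).  This deforms the identity map
of~\(L\) into a map to~\(\tens K\), and differentiation in~\(t\)
gives a homotopy formula on the even part of~\(C\).  No formula on
the odd part is needed, because \(C\otimes F\) is exact before
completion.  The one real estimate is Proposition~\ref{pro:estimate}.

Several ingredients are borrowed.  The description of tensor algebras
by curvature terms and the Cartan homotopy formula for the
\(X\)-complex, on which Lemma~\ref{lem:Cartan} is modelled, come from
Cuntz and Quillen~\cite{CQ:Nonsingularity}.  The left ideal~\(L\), its
freeness, and the idea of using this freeness to lift the action
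of~\(E\) are Meyer's~\cite{Meyer:Excision}.  The description of the
bornology in Proposition~\ref{pro:model} and the bound on denominators
in Lemma~\ref{lem:integral} are variants of arguments in~\cite{CMM};
we prove both.  Our contribution is to deform the action on~\(L\)
itself, to estimate this deformation, and to deduce the contraction
from it.

The article has two further sections.  Section~\ref{sec:preparations}
recalls the definition of~\(\HAC\) and translates its growth
conditions into conditions on words.  Section~\ref{sec:excision}
reduces the Excision Theorem to the contractibility of~\(C\) and then
constructs the contraction.

\subsection{Some notation}

We write~\(\pi\) for a uniformiser of~\(V\), and \(\N^*\) for the
positive integers.  Tensor products are over~\(V\), and~\(R^+\) is the
unitalisation of~\(R\).  The letter~\(M\), with or without decorations,
denotes a bounded \(V\)-submodule of an algebra, and
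\(M^{(j)}\defeq M+M^2+\dots+M^j\).

\section{Preparations}
\label{sec:preparations}

\subsection{The definition of analytic cyclic homology}

We use the vocabulary of bornological \(V\)-modules from
\cite{CCMT,MM}.  In particular, a module is \emph{torsion-free} if
multiplication by~\(\pi\) is a bornological embedding.  We need three
general facts.  Every bornological module has a completion, which is
universal for bounded maps to complete modules
\cite[Section~2]{CCMT}.  A tensor product of torsion-free modules is
torsion-free \cite[Proposition~4.12]{MM}.  The kernel of a bounded map
between complete, torsion-free modules is complete and torsion-free
\cite[Theorem~2.3 and Lemma~4.2]{MM}.

The \(X\)-complex of an algebra~\(S\) has \(X^\ev(S)=S\) and
\(X^\odd(S)=\Omega^1S/[S,\Omega^1S]\), where
\(\Omega^1S\cong S^+\otimes S\) is spanned by the forms \(x\,\Diff y\).
Its boundary maps are \(\diff(x)=\Diff x\) and \(b(x\,\Diff y)=xy-yx\).
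For a complete bornological algebra, one uses the completed tensor
product and divides by the closure of the commutators.

Let~\(A\) be a complete, torsion-free bornological algebra.  Let
\(R\defeq\tens A=\bigoplus_{n\ge1}A^{\otimes n}\), with the direct sum
bornology, and let \(J\defeq\ker(R\to A)\).  For \(m\in\N^*\), give
\[
  U_m\defeq R+\sum_{j\ge1}\pi^{-j}J^{mj},\qquad
  U'_m\defeq J+\sum_{j\ge1}\pi^{-j}J^{mj}
\]
the subspace bornology from \(R\otimes F\).  Let~\(U_m^{\mathrm{lg}}\)
be~\(U_m\) with the larger bornology generated by the sets
\[
  B+S^\diamond,\qquad S^\diamond\defeq\sum_{j\ge1}\pi^{j-1}S^j,
\]
for bounded submodules \(B\subseteq U_m\) and \(S\subseteq U'_m\).
Let~\(\mathcal T_mA\) be its completion.  The definition in
\cite[Section~3]{CMM} is
\[
  \HAC(A)\defeq\bigl(X(\mathcal T_mA\otimes F)\bigr)_{m\in\N^*}.
\]

A \emph{pro-algebra} is a projective system \((A_n)\) of complete,
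torsion-free bornological algebras.  Its complex~\(\HAC\) is defined by
the same formula and indexed by pairs~\((n,m)\).  The homology of the
homotopy projective limit of~\(\HAC\) is denoted by~\(\HA_*\); for this
last step, index sets are countable, as in~\cite{CMM}.  An extension of
pro-algebras is \emph{semi-split} if the quotient map has a
\emph{pro-linear} section, that is, a section as a morphism of
projective systems of bornological modules.

\subsection{Words}

Write~\([e]\) for the image of \(e\in A\) in~\(R\), and let
\(\omega(e,e')\defeq[ee']-[e][e']\in J\).  The \emph{word} with
\emph{letters} \(e_1,\dots,e_n\) and \emph{length}~\(n\) is
\[
  \word{e_1,\dots,e_n}\defeq
  \begin{cases}
    \omega(e_1,e_2)\cdots\omega(e_{n-1},e_n)&\text{for even }n,\\
    \omega(e_1,e_2)\cdots\omega(e_{n-2},e_{n-1})\,[e_n]&\text{for odd }n.
  \end{cases}
\]
The empty word is \(1\in R^+\).  Up to a sign and tensors of lower
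degree, \(\word{e_1,\dots,e_n}\) is the \emph{monomial}
\([e_1]\cdots[e_n]\).  So words give a second bornological
decomposition \(R\cong\bigoplus_{n\ge1}A^{\otimes n}\).  This is the
decomposition we use unless monomials are mentioned.

Left multiplication by a word of even length is concatenation.  All
other products are determined by
\begin{equation}
  \label{eq:product}
  [e_0]\word{e_1,\dots,e_n}
  =(-1)^n\word{e_0,\dots,e_n}
  +\sum_{i=0}^{n-1}(-1)^i\word{e_0,\dots,e_ie_{i+1},\dots,e_n}.
\end{equation}
This is clear for \(n\le1\).  It follows in general by induction from
\[
  [e_0]\,\omega(e_1,e_2)
  =\omega(e_0,e_1)[e_2]+\omega(e_0e_1,e_2)-\omega(e_0,e_1e_2).
\]
Let~\(R_{\ge n}\) be the span of the words of length at least~\(n\),
and \(R_{\ge n}(M)\) the span of those whose letters lie in~\(M\).  We
abbreviate \(R_{\ge0}(M)\) to~\(R(M)\).  Since the decomposition by
length is direct,
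\begin{equation}
  \label{eq:separate}
  R_{\ge n}(M)=R_{\ge n}\cap R(M).
\end{equation}
Thus we may estimate lengths and letters separately.

\begin{lemma}
  \label{lem:products}
  For \(i,j\in\N^*\), we have
  \begin{enumerate}
  \item \(R_{\ge i}(M)\cdot R_{\ge j}(M)\subseteq R_{\ge i+j-1}(M^{(2)})\)
    and \(J^j=R_{\ge2j}\);
  \item \(R(M)\cdot R_{\ge2}(M)^j\subseteq R(M^{(3)})\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:product}, a product of two words loses at most one
  letter, and it loses none if the first has even length.  This
  gives~(1), because \(J=R_{\ge2}\).  For~(2), consider the span of the
  words with all letters in~\(M^{(3)}\) and the last letter
  in~\(M^{(2)}\).  It contains~\(R(M)\).  It is stable under right
  multiplication by \(R_{\ge2}(M)\): in~\eqref{eq:product} with
  \(n\ge2\), the last letter of a term never involves~\(e_0\).
\end{proof}

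\subsection{Tame maps}

A \emph{word module} is a \(V\)-module with a given decomposition into
tensor products of bornological direct summands of~\(A\).  The
elementary tensors in these summands are again called words, and
\(Y_{\ge n}\), \(Y_{\ge n}(M)\) and~\(Y(M)\) are defined for a word
module~\(Y\) as they were for~\(R\).  Examples are \(A\), \(R\),
\(R^+\) and their tensor products, where lengths add.  If~\(Y\) is a
word module, so is~\(Y[t]\); the variable~\(t\) does not count as a
letter.

\begin{definition}
  A linear map \(f\colon Y\to Z\) between word modules is \emph{tame}
  if there is \(c\in\N^*\) such that for every~\(M\) there is~\(M'\)
  with
  \[
    f\bigl(Y_{\ge cn}(M)\bigr)\subseteq Z_{\ge n}(M')
    \qquad\text{for all }n\in\N.
  \]
  It \emph{loses at most~\(l\) letters} if for every~\(M\) there
  is~\(M'\) such that \(f(Y_{\ge n}(M))\) is contained in
  \(Z_{\ge n-l}(M')\) for all \(n\in\N\).
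\end{definition}

A map that loses at most~\(l\) letters is tame with \(c=l+1\).  Sums,
composites and tensor products of tame maps are tame.  All the tame
maps below have constants~\(c\) that do not depend on the algebras
involved.

Multiplication in~\(R^+\) loses at most one letter.  So does the
derivation
\[
  \Delta\colon R^+\to R^+\otimes A\otimes R^+,\qquad
  \Delta[e]\defeq1\otimes e\otimes1,
\]
by the Leibniz rule, \eqref{eq:product}, and the formula
\[
  \Delta\omega(e,e')
  =1\otimes ee'\otimes1-1\otimes e\otimes[e']-[e]\otimes e'\otimes1.
\]
Since~\(R\) is free, \(\Delta\) is the universal derivation.  This
identifies \(X^\odd(R)\) with the word module \(R^+\otimes A\).  We
write \(r\,\Diff e\) for \(r\otimes e\).  Then
\begin{equation}
  \label{eq:natural}
  x\,\Diff y=\sum y''xy'\,\Diff e
  \qquad\text{if}\quad\Delta y=\sum y'\otimes e\otimes y''.
\end{equation}
Hence the map \(x\otimes y\mapsto x\,\Diff y\) and the boundary maps
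\(b\) and~\(\diff\) each lose a bounded number of letters.

For a word module~\(Y\) and \(m\in\N^*\), let~\(Y_{(m)}\) be
\(Y\otimes F\) with the bornology generated by the sets
\[
  \pi^{-l}\sum_{n\ge0}\pi^{-n}Y_{\ge mn}(M),\qquad l\in\N.
\]
Identity maps make \((Y_{(m)})_m\) a projective system.  A tame map
with constant~\(c\) is bounded as a map \(Y_{(cm)}\to Z_{(m)}\).  A map
that loses a bounded number of letters is even bounded as a map
\(Y_{(m)}\to Z_{(m)}\).

\begin{lemma}
  \label{lem:integral}
  Let \(f\colon Y\to Z[t]\) be tame with constant~\(c\).  Assume that
  it maps words of length~\(n\) to polynomials of degree at most~\(n\).
  Then \(\int_0^1f\,\diff t\colon Y_{(2cm)}\to Z_{(m)}\) is bounded for
  all \(m\in\N^*\).
\end{lemma}

\begin{proof}
  Let \(\nu(n)\) be the largest valuation of the integers
  \(1,\dots,n+1\).  The integral maps a word of length~\(n\) with
  letters in~\(M\) into \(\pi^{-\nu(n)}Z_{\ge\floor{n/c}}(M')\).
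  Since~\(F\) has characteristic zero, \(\nu(n)=O(\log n)\).  So
  \(\floor{n/2cm}+\nu(n)-\floor{n/cm}\) is bounded above.
\end{proof}

\begin{proposition}
  \label{pro:model}
  The complex \(\HAC(A)\) is naturally isomorphic to the projective
  system of the completions of \(X(\tens A)_{(m)}\).  The same holds
  for pro-algebras.
\end{proposition}

\begin{proof}
  We first show that the identity maps
  \begin{equation}
    \label{eq:compare}
    R_{(4m)}\to U_m^{\mathrm{lg}}\otimes F\to R_{(2m)}
  \end{equation}
  are bounded.  By Lemma~\ref{lem:products}, the summand of~\(U_m\) of
  length~\(n\) is \(\pi^{-\floor{n/2m}}A^{\otimes n}\).
  As~\(A^{\otimes n}\) is torsion-free, each bounded subset of~\(U_m\)
  lies in \(\sum_n\pi^{-n}R_{\ge2mn}(M)\) for some~\(M\).  A bounded
  submodule \(S\subseteq U'_m\) involves only words of length at
  least~\(2\).  So Lemma~\ref{lem:products} and~\eqref{eq:separate}
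  put all powers of~\(S\), and hence~\(S^\diamond\), in
  \(\sum_n\pi^{-n}R_{\ge2mn}(M^{(3)})\).  Thus the second map is
  bounded.

  For the first map, let~\(S\) be spanned by the elements
  \(\pi^{-2}w\), where~\(w\) is a word with letters in~\(M\) and length
  in \([4m,8m)\).  This is a bounded submodule of~\(U'_m\).  A word~\(w\)
  with letters in~\(M\) and length \(n\ge4m\) is a product of
  \(j\defeq\floor{n/4m}\) such words, all but the last of
  length~\(4m\).  Hence
  \(\pi^{-j}w\in\pi^{j-1}S^j\subseteq S^\diamond\).  The words of
  length less than~\(4m\) with letters in~\(M\) form a bounded subset
  of~\(R\).  This proves~\eqref{eq:compare}.

  Completion commutes with \({-}\otimes F\).  So we may replace the
  system \((\mathcal T_mA\otimes F)_m\) by the system of completions of
  the bornological algebras~\(R_{(m)}\).  The \(X\)-complex of the
  completion of~\(R_{(m)}\) is the completion of \(X(R_{(m)})\),
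  because both have the same bounded maps to complete modules.
  Finally, the quotient bornology on \(X^\odd(R_{(m)})\) is that of
  \((R^+\otimes A)_{(m)}\).  Indeed, the quotient
  map~\eqref{eq:natural} loses a bounded number of letters, and so does
  its section \(r\otimes e\mapsto r\otimes[e]\).  All these
  identifications are natural, and the shifts of~\(m\) do not depend
  on~\(A\).  So they apply to pro-algebras.
\end{proof}

\section{Excision}
\label{sec:excision}

\begin{theorem}
  \label{the:excision}
  For every semi-split extension of pro-algebras
  \(K\overset{i}\into E\overset{p}\onto Q\), the chain map \(\HAC(p)\)
  has a pro-linear section, and \(\HAC(i)\) is a chain homotopy
  equivalence from \(\HAC(K)\) to \(\ker\HAC(p)\).  Consequently, the
  homotopy category of complexes of projective systems of bornological
  \(V\)-modules contains a natural exact triangle
  \[
    \HAC(K)\xrightarrow{i_*}\HAC(E)\xrightarrow{p_*}\HAC(Q)
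    \xrightarrow{\delta}\HAC(K)[-1].
  \]
  It induces a natural exact sequence
  \[
    \begin{tikzcd}
      \HA_0(K)\arrow[r,"i_*"]&\HA_0(E)\arrow[r,"p_*"]&\HA_0(Q)\arrow[d,"\delta"]\\
      \HA_1(Q)\arrow[u,"\delta"]&\HA_1(E)\arrow[l,"p_*"]&\HA_1(K).\arrow[l,"i_*"]
    \end{tikzcd}
  \]
\end{theorem}

First consider an extension of complete, torsion-free bornological
algebras with a chosen bounded linear section.  We identify~\(Q\) with
its image under the section, so that \(E=K\oplus Q\) as bornological
modules.  Products of letters are always taken in~\(E\); thus a product
of two letters from~\(Q\) may have a component in~\(K\).  We use the
notation of Section~\ref{sec:preparations} with \(A=E\).  By linearity,
we may assume that each letter lies in \(K\) or in~\(Q\).  It suffices
to consider bounded submodules with \(M=(M\cap K)+(M\cap Q)\).

Sort the words in \(X(\tens E)\) into those with all letters in~\(K\),
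those with letters of both kinds, and those with all letters in~\(Q\).
This gives a decomposition of word modules
\begin{equation}
  \label{eq:three}
  X(\tens E)=X(\tens K)\oplus C\oplus X(\tens Q).
\end{equation}
Homomorphisms commute with~\(\omega\).  So \(X(\tens i)\) is the
inclusion of the first summand, and \(X(\tens p)\) is the projection to
the last.  Let \(X_\rel\defeq\ker X(\tens p)\).  We make~\(C\) a
complex by identifying it with \(X_\rel/X(\tens K)\).

\begin{proposition}
  \label{pro:contraction}
  The complex \(C\otimes F\) has a contracting homotopy that is bounded
  as a map \(C_{(cm)}\to C_{(m)}\) for all \(m\in\N^*\), with a
  constant~\(c\) that does not depend on the extension.  It is natural
  for morphisms of extensions that preserve the sections.
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{the:excision}}, assuming
  Proposition~\textup{\ref{pro:contraction}}]
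  We first replace the extension by a projective system of extensions
  with compatible sections.  After reindexing, \(p\) is given by
  compatible homomorphisms \(p_n\colon E_n\to Q_n\) (see
  \cite[Appendix]{Artin-Mazur}).  Consider the triples \((n,n',\sigma)\)
  where \(n'\ge n\), the bounded linear map
  \(\sigma\colon Q_{n'}\to E_n\) represents the given pro-linear section,
  and \(p_n\sigma\) is the structure map \(Q_{n'}\to Q_n\).  One triple
  dominates another if both of its indices do and the two
  maps~\(\sigma\) commute with the structure maps.  The triples form a
  directed set, since each required identity holds after
  increasing~\(n'\), and both indices are cofinal.  The extensions
  \[
    \ker p_n\into E_n\times_{Q_n}Q_{n'}\onto Q_{n'}
  \]
  have the compatible sections \((\sigma,\id)\).  They form a system
  isomorphic to the given extension, because it is the pullback along
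  the pro-isomorphism \((Q_{n'})\to(Q_n)\).

  Apply~\eqref{eq:three} to each of these extensions, give the summands
  the bornologies indexed by~\(m\), and complete.  By
  Proposition~\ref{pro:model}, we obtain two degreewise split
  extensions of complexes of projective systems,
  \[
    \HAC(K)\into\widehat X_\rel\onto\widehat C,\qquad
    \widehat X_\rel\into\HAC(E)\onto\HAC(Q).
  \]
  The homotopies in Proposition~\ref{pro:contraction} are natural and
  have a common constant.  So they define a contraction
  of~\(\widehat C\).  Therefore, \(\HAC(K)\to\widehat X_\rel\) is a
  chain homotopy equivalence, and the second extension gives the exact
  triangle.  The map~\(\delta\) is the connecting morphism of that
  extension followed by the inverse of the equivalence.  In the
  homotopy category, neither depends on a section.  So~\(\delta\) is
  natural for all morphisms of semi-split extensions.

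  Homotopy projective limits preserve degreewise split extensions.  The
  homotopy limit of~\(\widehat C\) is acyclic by the Milnor sequence,
  since the homology of~\(\widehat C\) is pro-zero.  This gives the
  six-term sequence.
\end{proof}

It remains to prove Proposition~\ref{pro:contraction}.  From now on, we
fix an extension of algebras with a section, and \(R=\tens E\).

\subsection{The left ideal \texorpdfstring{\(L\)}{L}}

Let \(I\defeq\ker(\tens p)\) and \(L\defeq R^+[K]\).  The ideal~\(I\) is
spanned by the words that have a letter in~\(K\), and also by the
monomials that have one.  If~\(u\) is a word of even length and
\(k\in K\), then \(u[k]\) is a word and
\(u\,\omega(e,k)=u[ek]-u[e][k]\).  This shows that~\(L\) is spanned by
the words whose last letter is in~\(K\), and that the isomorphism
\(R^+\otimes K\cong L\), \(r\otimes k\mapsto r[k]\), has a tame inverse.

A \emph{generator} is a word \(\word{q_1,\dots,q_j,k}\) with \(j\ge0\),
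\(q_1,\dots,q_j\in Q\) and \(k\in K\).  Let \(G\subseteq L\) be the span
of the generators.

\begin{lemma}
  \label{lem:cut}
  Multiplication gives isomorphisms \(G\otimes R^+\cong I\) and
  \(G\otimes L^+\cong L\).  Their inverse, which we call the
  \emph{cut}, loses at most one letter and does not increase lengths.
\end{lemma}

\begin{proof}
  A monomial with a letter in~\(K\) splits uniquely after the first such
  letter.  Since words and monomials agree up to signs and terms of
  lower degree, both maps are bijective.  Let~\(e_i\) be the first letter
  in~\(K\) of \(w=\word{e_1,\dots,e_n}\).  If~\(i\) is even or \(i=n\),
  then the cut of~\(w\) is
  \(\word{e_1,\dots,e_i}\otimes\word{e_{i+1},\dots,e_n}\).  Otherwise,
  expanding \(\omega(e_i,e_{i+1})\) shows that it is
  \begin{multline}
    \label{eq:cut}
    \word{e_1,\dots,e_{i-1},e_ie_{i+1}}\otimes\word{e_{i+2},\dots,e_n}\\
    -\word{e_1,\dots,e_i}\otimes[e_{i+1}]\word{e_{i+2},\dots,e_n}.
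  \end{multline}
  Now apply~\eqref{eq:product} to the last factor.
\end{proof}

\subsection{Deforming the left multiplication}

Let \(N\defeq L\cap J=L_{\ge2}\).  This is an ideal in~\(L^+\), and
\(L^+=V\oplus[K]\oplus N\).  Let \(\varphi\colon L^+\to L^+[t]\) be the
identity on \(V\oplus[K]\) and multiplication by~\(t\) on~\(N\).  Then
\(\varphi(\ell)\equiv\ell\bmod N[t]\).  By Lemma~\ref{lem:cut}, we may
define endomorphisms \(\lambda\) and~\(\rho(e)\) of the right
\(L^+[t]\)-module~\(L[t]\) by prescribing them on \(g\in G\):
\[
  \lambda(g)\defeq\varphi(g),\qquad
  \rho(e)g\defeq\sum g'\varphi(\ell')
  \quad\text{if \([e]g\) has the cut }\sum g'\otimes\ell'.
\]
Since~\(R\) is the tensor algebra of~\(E\), the linear map~\(\rho\)
extends to a unital representation of~\(R^+\).  Both \(\lambda\)
and~\(\rho(e)\) have degree at most~\(1\) in~\(t\).  At \(t=1\), they are
the identity map and left multiplication by~\([e]\).  The maps~\(\lambda\)
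and \(e\otimes x\mapsto\rho(e)x\) are tame, being composed of cuts,
products and~\(\varphi\).

\begin{proposition}
  \label{pro:estimate}
  The map \(R^+\otimes L\to L[t]\), \(r\otimes x\mapsto\rho(r)x\), is
  tame.
\end{proposition}

\begin{proof}
  A word of odd length is a word of even length times some~\([e]\).  So
  we may assume that~\(r\) is a word of length~\(2n\).  Let~\(r\) have
  letters in~\(M\), and let \(x\in L_{\ge l}(M)\).  Then \(\rho(r)\) is a
  product of~\(n\) operators
  \[
    \rho(e_1e_2)-\rho(e_1)\rho(e_2)=\omega+\kappa,\qquad e_1,e_2\in M,
  \]
  where~\(\omega\) is left multiplication by \(\omega(e_1,e_2)\) and this
  equation defines~\(\kappa\).  Both \(\omega\) and~\(\kappa\) are right
  \(L^+[t]\)-linear.  For a generator~\(g\), write the cuts of
  \(\omega g\), of~\([e_2]g\), and then of each~\([e_1]g_2\) as
  \[
    \omega g=\sum g_0\ell_0,\qquad
    [e_2]g=\sum g_2\ell_2,\qquad
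    [e_1]g_2=\sum g_1\ell_1.
  \]
  Since \([e_1e_2]g=\sum g_0\ell_0+\sum g_1\ell_1\ell_2\), we find
  \begin{equation}
    \label{eq:kappa}
    \kappa g=\sum g_0\bigl(\varphi(\ell_0)-\ell_0\bigr)
    +\sum g_1\bigl(\varphi(\ell_1\ell_2)-\varphi(\ell_1)\varphi(\ell_2)\bigr).
  \end{equation}
  Both brackets lie in~\(N[t]\).  Each vanishes if one of the~\(\ell_i\)
  in it is a scalar.

  \smallskip\noindent\emph{Lengths.}
  The operator~\(\rho(e)\) shortens words by at most~\(4\): each of its
  two cuts loses at most one letter, multiplication by~\([e]\) does not
  shorten words, and the final product of three factors loses at most
  two letters.  So~\(\kappa\) shortens words by at most~\(8\),
  while~\(\omega\) lengthens them by~\(2\).  Expand~\(\rho(r)\) into
  products of \(\omega\)'s and \(\kappa\)'s.  A product with~\(j\)
  factors~\(\kappa\) sends~\(x\) into \(R_{\ge l+2n-10j}[t]\).
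  By~\eqref{eq:kappa} and right linearity, it also sends~\(x\) into
  \(LN^j[t]\subseteq R_{\ge2j}[t]\).  Since
  \(\max\{l+2n-10j,2j\}\ge(l+2n)/6\), all words in \(\rho(r)x\) have
  length at least \((l+2n)/6\).

  \smallskip\noindent\emph{Letters.}
  Write~\(B_K\) for the projection of \(B\subseteq E\) to~\(K\).  Let
  \(M_1\defeq(M^{(2)})_K+(M^2)_K\cdot M\).  Let \(H\subseteq L\) be the
  span of the words whose last letter is in~\(M_1\) and whose other
  letters are in~\(M\).  Then \(x\in H\) and \(\omega H\subseteq H\).  We
  claim that there is~\(M_2\), depending only on~\(M\), with
  \begin{equation}
    \label{eq:heads}
    \kappa H\subseteq H\cdot N(M_2)[t].
  \end{equation}

  Call a generator \(\word{q_1,\dots,q_j,k}\) \emph{good} if
  \(q_1,\dots,q_j\in M\), and \emph{very good} if also \(k\in M_1\).
  Very good generators lie in~\(H\).  Expand all cuts and products into
  words by \eqref{eq:product} and the formulas in the proof of
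  Lemma~\ref{lem:cut}.  Call a term \(g'\otimes\ell'\) of a cut
  \emph{proper} if~\(\ell'\) is not a scalar.  We check the following
  statement.
  \begin{quote}
    If~\(g\) is good and \(e,e_1,e_2\in M\), then every proper term in
    the cut of \(\omega g\) or of~\([e]g\) has a very good first factor.
  \end{quote}
  If \(e_1,e_2\in Q\), then \(\omega g\) is a generator, and there are no
  proper terms.  Otherwise, the first factors are among
  \(\word{e_1,e_2}\), \([e_1e_2]\) and~\([e_1]\), and those that occur
  are very good.  If \(e\in K\), then the cut of \([e]g\) is
  \([e]\otimes g\).  Finally, let \(e=q_0\in Q\) and
  \(g=\word{q_1,\dots,q_j,k}\).  By~\eqref{eq:product}, \([e]g\) is,
  modulo~\(G\), a signed sum of the words
  \[
    \word{q_0,\dots,q_{i-1},k_i,q_{i+2},\dots,q_j,k},\qquad 0\le i<j,
  \]
  where~\(k_i\) is the component of \(q_iq_{i+1}\) in~\(K\).  A first
  factor in the cut of such a word consists of \(q_0,\dots,q_{i-1}\)
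  followed by one of \(k_i\), \(k_iq_{i+2}\) or~\(k_ik\).  The first two
  letters lie in~\(M_1\).  The third occurs only for \(i=j-1\), and then
  the term is not proper.  This proves the statement.

  Now let \(y\in H\) be a word.  Its cut \(\sum g\otimes\ell\) has good
  first factors, and \(\kappa y=\sum(\kappa g)\ell\).  Only proper terms
  contribute to~\eqref{eq:kappa}.  So the statement shows that the
  contributing \(g_0\) and~\(g_2\) are very good.  Applied to~\(g_2\), it
  shows the same for~\(g_1\).  The remaining factors of \(\kappa y\) lie
  in~\(N[t]\).  They arise from \(e_1\), \(e_2\) and~\(y\) by a fixed
  number of cuts, products and applications of~\(\varphi\).  So their
  letters lie in a bounded submodule~\(M_2\) that depends only on~\(M\).
  This proves~\eqref{eq:heads}.

  Right linearity now gives
  \(\rho(r)x\in\sum_{j\ge0}H\cdot N(M_2)^j[t]\).  By
  Lemma~\ref{lem:products}, this is contained in \(R(M')[t]\) with
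  \(M'\defeq(M+M_1+M_2)^{(3)}\).  Together with the bound on lengths
  and~\eqref{eq:separate}, this proves tameness.
\end{proof}

\subsection{The contraction}

Define \(v,h\colon L\to L[t]\) by
\[
  v(r[k])\defeq\rho(r)[k]\quad(r\in R^+,\ k\in K),\qquad
  h\defeq\lambda\circ v,
\]
and put \(h(1)\defeq1\).  Both maps are tame by
Proposition~\ref{pro:estimate}.  The cut of~\([k]g\) is
\([k]\otimes g\).  So \(\rho(k)x=[k]\lambda(x)\) for \(k\in K\) and
\(x\in L[t]\).  By right linearity, it follows that
\begin{equation}
  \label{eq:rank-one}
  \rho(\ell)x=v(\ell)\lambda(x),\qquad
  v(\ell\ell')=\rho(\ell)v(\ell')=v(\ell)h(\ell')
  \qquad\text{for }\ell,\ell'\in L.
\end{equation}

At \(t=1\), the map~\(h\) is the identity.  At \(t=0\), the
map~\(\varphi\) takes values in \((\tens K)^+\).  Then~\(\rho\) preserves
\(G\cdot(\tens K)^+\), and~\(\lambda\) maps this submodule
into~\(\tens K\).  Writing a dot for the derivative in~\(t\), we conclude
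that
\begin{equation}
  \label{eq:endpoints}
  x\equiv\int_0^1\dot h(x)\,\diff t\mod\tens K\otimes F
  \qquad\text{for }x\in L.
\end{equation}

We have \(X_\rel^\ev=I\) and
\(X_\rel^\odd=(R^+\otimes K)\oplus(I\otimes Q)\).  Using
Lemma~\ref{lem:cut}, define a tame map
\(\iota\colon X_\rel^\odd\to L[t]\) by
\[
  \iota(r\,\Diff k)\defeq\dot\lambda v(r[k]),\qquad
  \iota(gr\,\Diff q)\defeq\lambda\rho(r)\dot\rho(q)v(g)
\]
for \(r\in R^+\), \(k\in K\), \(g\in G\) and \(q\in Q\).  It vanishes on
\(X^\odd(\tens K)\).  Indeed, \(v\) maps~\(\tens K\) into
\([K]L^+[t]\) by~\eqref{eq:rank-one}, and \(\dot\lambda\) vanishes there.

\begin{lemma}
  \label{lem:Cartan}
  There is a natural tame map \(\sigma\colon L\to X_\rel^\odd[t]\) with
  \(\dot h=\iota\circ\diff+b\circ\sigma\) on~\(L\).  Both \(\iota\)
  and~\(\sigma\) map words of length~\(n\) to polynomials of degree at
  most~\(n\).
\end{lemma}

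\begin{proof}
  Let \(x=[e_1]\cdots[e_n]\) be a monomial with \(e_n\in K\).  Put
  \(a_i\defeq[e_1]\cdots[e_{i-1}]\) and
  \(y_i\defeq[e_{i+1}]\cdots[e_n]\).  The Leibniz rule gives
  \[
    \dot h(x)=\dot\lambda v(x)+\sum_{i<n}\lambda\rho(a_i)\dot\rho(e_i)v(y_i),
    \qquad
    \diff x=a_n\,\Diff e_n+\sum_{i<n}y_ia_i\,\Diff e_i.
  \]
  Here \(\dot\lambda v(x)=\iota(a_n\,\Diff e_n)\).  The map
  \(x\mapsto\sum_{i<n}a_i\otimes e_i\otimes y_i\) is tame, since it is
  composed of \(L\cong R^+\otimes K\), the derivation~\(\Delta\) and a
  product.  So it suffices to find a tame map
  \(\chi\colon R^+\otimes E\otimes L\to X_\rel^\odd[t]\) with
  \[
    b\chi(a\otimes e\otimes y)
    =\lambda\rho(a)\dot\rho(e)v(y)-\iota(ya\,\Diff e),
  \]
  and to put \(\sigma(x)\defeq\sum_{i<n}\chi(a_i\otimes e_i\otimes y_i)\).

  For \(e=k\in K\), we have \(\dot\rho(k)=[k]\dot\lambda\).  Let
  \(z\defeq\dot\lambda v(y)\).  By~\eqref{eq:rank-one}, the two terms on
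  the right are \(h(a[k])\,z\) and \(z\,h(a[k])\).  So we put
  \[
    \chi(a\otimes k\otimes y)\defeq h(a[k])\,\Diff z.
  \]
  For \(e=q\in Q\), we use the cut to assume \(y=g\ell\) with \(g\in G\)
  and \(\ell\in L^+\).  Let \(z\defeq\lambda\rho(a)\dot\rho(q)v(g)\).
  By~\eqref{eq:rank-one}, the two terms are \(z\,h(\ell)\) and
  \(h(\ell)\,z\).  So we put
  \[
    \chi(a\otimes q\otimes g\ell)\defeq z\,\Diff h(\ell).
  \]
  Then~\(\chi\) is tame by Proposition~\ref{pro:estimate}
  and~\eqref{eq:natural}.

  On words of length~\(n\), the maps \(\rho\), \(v\) and~\(h\) have
  degree at most \(n\), \(n-1\) and~\(n\) in~\(t\), respectively.
  Products, cuts and~\(\Delta\) do not increase lengths.  The degree
  bounds for \(\iota\) and~\(\sigma\) follow from their formulas.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{pro:contraction}}]
  Let \(x\in I\) have the cut \(\sum g\otimes r\), and let
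  \(\theta x\defeq\sum rg\in L\).  Then
  \(x-\theta x=b\bigl(\sum g\,\Diff r\bigr)\), and hence
  \(\diff\theta x=\diff x\).  Define
  \[
    \alpha(x)\defeq\sum g\,\Diff r+\int_0^1\sigma(\theta x)\,\diff t,
    \qquad
    \beta\defeq\int_0^1\iota\,\diff t.
  \]
  Equation~\eqref{eq:endpoints} for~\(\theta x\) and
  Lemma~\ref{lem:Cartan} give \(x\equiv b\alpha x+\beta\diff x\) modulo
  \(\tens K\otimes F\).  Restrict \(\alpha\) and~\(\beta\) to the
  summand~\(C\) of~\(X_\rel\), and project their values to
  \(C\otimes F\).  Since~\(\beta\) vanishes on \(X^\odd(\tens K)\), we get
  \begin{equation}
    \label{eq:even}
    b\alpha+\beta\diff=\id\qquad\text{on }C^\ev\otimes F.
  \end{equation}

  Next, \(\ker b=\operatorname{im}\diff\) in \(C^\odd\otimes F\).  To see
  this, identify \(r\,\Diff e\) with \(r[e]\).  Both halves of~\(C\)
  become the span of the monomials with letters in both \(K\) and~\(Q\).
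  On monomials of degree~\(n\), we have \(b=1-\tau\) and
  \(\diff=\sum_{j<n}\tau^j\), where~\(\tau\) is the cyclic rotation.  A
  homogeneous element~\(z\) with \(bz=0\) is therefore \(\diff(z/n)\).

  Let \(\beta'\defeq\beta(\id-\alpha b)\).  Since \(b\diff=0\), equation
  \eqref{eq:even} remains true with~\(\beta'\) in place of~\(\beta\).  Let
  \(z\in C^\odd\otimes F\).  Then
  \(b(z-\alpha bz)=\beta\diff bz=0\) by~\eqref{eq:even}.  So
  \(z-\alpha bz=\diff x\) for some~\(x\), and
  \[
    \diff\beta'z=\diff\beta\diff x=\diff(x-b\alpha x)=\diff x=z-\alpha bz.
  \]
  Thus \((\alpha,\beta')\) is a contracting homotopy.  The auxiliary
  element~\(x\) does not enter its definition and needs no estimate.

  The maps \(\alpha\) and~\(\beta'\) are sums of composites of tame maps
  and of the integrals of \(\sigma\) and~\(\iota\).
  Lemma~\ref{lem:integral} applies to these integrals.  Hence \(\alpha\)
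  and~\(\beta'\) are bounded as maps \(C_{(cm)}\to C_{(m)}\), with~\(c\)
  independent of~\(m\) and of the extension.  Their formulas use only the
  multiplication of~\(E\) and the decomposition \(E=K\oplus Q\), so they
  are natural.  This proves the proposition, and with it
  Theorem~\ref{the:excision}.
\end{proof}

\end{document}
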